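\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\rc}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Generic and pointwise symmetry of $\tau$-regular modules}
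\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pfeifer asked whether the $\tau$-regular and the $\tau^-$-regular modules over a finite dimensional algebra must coincide, provided they do so generically. We give a positive answer for every algebra whose quiver has only $\tau$-tilting finite strongly connected components. The algebra itself may be wild and $\tau$-tilting infinite. It turns out to be enough that the $\tau$-rigid and the $\tau^-$-rigid modules coincide. When all oriented cycles are composed of loops, we show that these conditions characterize the algebras which are Gorenstein of dimension at most one.
\end{abstract}

\maketitle

\section*{Introduction}

In their work on cluster algebras, Derksen, Weyman and Zelevinsky \cite{dwz} proved that
\[\dim\Hom(M,\tau M)=\dim\Hom(\tau^-M,M)\]
for every module $M$ over a finite dimensional Jacobian algebra. Over an arbitrary algebra these two numbers may differ. Each of them bounds from above the codimension of the orbit of $M$ in the module variety. The module is called \emph{$\tau$-regular} if the first bound is attained, and \emph{$\tau^-$-regular} if the second one is. The irreducible components containing $\tau$-regular modules were introduced by Geiss, Leclerc and Schr\"oer \cite{gls1} in order to construct generic bases, and were parametrized by Plamondon \cite{p}.

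Bobi\'nski and Schr\"oer \cite{bs2} consider the following conditions on an algebra.
\begin{itemize}
\item[(S2)] The $\tau$-regular modules are exactly the $\tau^-$-regular modules.
\item[(S3)] The generically $\tau$-regular components are exactly the generically $\tau^-$-regular components.
\end{itemize}
Clearly (S2) implies (S3). Whether the converse holds is a question of Pfeifer, recorded as an open problem in \cite[Section 1.4]{bs2}. The answer is positive for algebras of finite global dimension, where (S3) forces the algebra to be hereditary \cite{bs1}. It is also positive for monomial algebras, where (S3) forces the algebra to be the Jacobian algebra of a hyperpotential \cite{bs2}. In both cases one obtains the displayed equality for all modules. This cannot be expected in general, since $K[x,y]/(x^2,y^2)$ satisfies (S2) but not that equality \cite[Section 1.4]{bs2}.

In this paper we answer the question for a class of algebras where the equality usually fails. We work with the following condition, which is a consequence of (S3).
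\begin{itemize}
\item[(R)] The $\tau$-rigid modules are exactly the $\tau^-$-rigid modules.
\end{itemize}
By a \emph{strong component} of $A$ we mean an algebra $eAe$, where $e$ is the idempotent of a strongly connected component of the quiver of $A$. Our main result is that (S2), (S3) and (R) are equivalent if all strong components are $\tau$-tilting finite. There is no restriction on the arrows or relations joining different components. We also determine how the components may be joined, in terms of the connecting bimodules.

Local algebras are $\tau$-tilting finite, so the result applies whenever all oriented cycles are composed of loops. In this case we prove that the three conditions hold if and only if the algebra is Gorenstein of dimension at most one, and that the $\tau$-regular modules are then the locally free ones. The main examples are the algebras associated with symmetrizable Cartan matrices in \cite{gls2}, whose generic modules were studied by Pfeifer \cite{pf}. The relation between local freeness and finite projective dimension goes back to \cite{gls2}, see also \cite{k}.

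We do not settle Pfeifer's question for all algebras. What remains is described in Remark \ref{rem: open}.

Section 1 contains background material. In Section 2 we treat $\tau$-tilting finite algebras, by placing a $\tau$-regular module between two tilting modules over a factor algebra. In Section 3 we show how the conditions behave for triangular matrix algebras. The main theorem and its consequences are in Section 4.

\subsection*{Notation}
Algebras are basic and finite dimensional over an algebraically closed field $K$ of any characteristic. Modules are finite dimensional left modules, unless stated otherwise. We write $D=\Hom_K(-,K)$, and $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext$. The categories of factor modules and of submodules of modules in $\add M$ are denoted by $\Fac M$ and $\Sub M$.

\section{Background}

In this section we recall what we need about $\tau$-regular modules and $\tau$-tilting theory.

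Let $f\colon P_1\to P_0$ be a minimal projective presentation of an $A$-module $M$. For any module $X$ there is an exact sequence \cite[Proposition 2.4]{air}
\begin{equation}\label{eq: ar}
0\to\Hom(M,X)\to\Hom(P_0,X)\to\Hom(P_1,X)\to D\Hom(X,\tau M)\to0.
\end{equation}
Put $E(M)=\hom(M,\tau M)$ and $E^-(M)=\hom(\tau^-M,M)$. The module $M$ is \emph{$\tau$-rigid} if $E(M)=0$, and \emph{$\tau^-$-rigid} if $E^-(M)=0$. Summing over the simple modules $S$, we define
\begin{align*}
q(M)&=\sum_S\big(\hom(M,S)-\ext^1(M,S)\big)[M:S],\\
q^-(M)&=\sum_S\big(\hom(S,M)-\ext^1(S,M)\big)[M:S].
\end{align*}
By \eqref{eq: ar} we have $E(M)=\hom(M,M)-q(M)$, and dually for $E^-(M)$. Hence
\begin{equation}\label{eq: eps}
\eps_A(M):=E(M)-E^-(M)=q^-(M)-q(M).
\end{equation}

Let $c(M)$ be the dimension at $M$ of the module variety, minus the dimension of the orbit of $M$. Then $c(M)\le E(M)$ and $c(M)\le E^-(M)$. By definition, $M$ is $\tau$-regular if $c(M)=E(M)$, and $\tau^-$-regular if $c(M)=E^-(M)$. In particular, a $\tau$-regular module is $\tau^-$-regular if and only if $\eps_A(M)=0$. The $\tau$-regular modules form an open subset of the module variety, and the irreducible components meeting it are called generically $\tau$-regular. We will use the following characterization.

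\begin{theorem}[{Bobi\'nski--Schr\"oer \cite[Theorem 1.1]{bs1}}]\label{thm: rank}
A module is $\tau$-regular if and only if its minimal projective presentation $P_1\to P_0$ has maximal rank among all elements of $\Hom(P_1,P_0)$.
\end{theorem}

A direct summand of a map of maximal rank has maximal rank. So the cokernel of any map of maximal rank between projective modules is $\tau$-regular.

We say that $A$ is \emph{$1$-Gorenstein} if $\id A\le1$ and $\pd DA\le1$. A module over such an algebra has finite projective dimension if and only if it has finite injective dimension, and then both are at most one. The next lemma is a version of \cite[Theorem 1.7]{bs1}.

\begin{lemma}\label{lem: R}
Condition {\rm(S3)} implies {\rm(R)}. If $A$ satisfies {\rm(R)}, then for any idempotent $e$ the algebra $A/AeA$ satisfies {\rm(R)} and is $1$-Gorenstein.
\end{lemma}

\begin{proof}
If $M$ is $\tau$-rigid, then $c(M)=0$, and the orbit of $M$ is dense in a generically $\tau$-regular component. By (S3) this orbit meets the open set of $\tau^-$-regular modules, so $E^-(M)=0$. The converse is dual.

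An $A/AeA$-module is $\tau$-rigid over $A/AeA$ if and only if it is $\tau$-rigid over $A$ \cite[Lemma 2.1]{air}, and dually. Hence (R) passes to $A/AeA$. Finally, (R) applied to the module $A$ gives $\Hom(\tau^-A,A)=0$, that is, $\id A\le1$. Dually $\pd DA\le1$.
\end{proof}

A \emph{$\tau$-rigid pair} $(T,P)$ consists of a $\tau$-rigid module $T$ and a projective module $P$ with $\Hom(P,T)=0$. If $P_1^T\to P_0^T$ is the minimal presentation of $T$, then $P_0^T$ and $P_1^T\oplus P$ have no common non-zero summand \cite[Proposition 2.5]{air}. The \emph{$g$-vector} of the pair is the class $[P_0^T]-[P_1^T]-[P]$ in the Grothendieck group of projective modules. It determines the pair \cite[Theorem 5.5]{air}.

An algebra is \emph{$\tau$-tilting finite} if it has only finitely many indecomposable $\tau$-rigid modules. We need three properties of such an algebra, all proved in \cite{dij}: its factor algebras are $\tau$-tilting finite; all its torsion classes and torsion-free classes are functorially finite; and every element of the Grothendieck group of projective modules is the $g$-vector of a $\tau$-rigid pair.

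Tilting modules have projective dimension at most one, and cotilting modules have injective dimension at most one. A functorially finite torsion class containing $DA$ has the form
\[\Fac T=\{X\mid\Ext^1(T,X)=0\}\]
for a tilting module $T$, and its $\Ext$-projective objects are those in $\add T$ \cite[Corollary 2.8]{air}, \cite[Chapter VI]{ass}. We will also use the dual statement.

It is convenient to work with a stronger form of (S2).

\begin{definition}
Let $\rc(A)$ be the smallest class of modules which contains the $\tau$-rigid modules, and which contains all three terms of a short exact sequence whenever it contains two of them. We say that $A$ satisfies (S2$^+$) if it satisfies (S2) and every $\tau$-regular module lies in $\rc(A)$.
\end{definition}

\section{$\tau$-tilting finite algebras}

\subsection{Passing to a factor algebra}

In this subsection $A$ is any algebra, $I$ is an ideal, and $B=A/I$.

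\begin{definition}
An $A$-module $X$ is \emph{$I$-regular} if $IX=0$, $I\otimes_AX=0$ and $\pd_BX\le1$. It is \emph{$I$-coregular} if $IX=0$, $\Hom_A(I,X)=0$ and $\id_BX\le1$.
\end{definition}

The two notions are exchanged by $D$. The fact that a $\tau$-rigid module is a partial tilting module modulo its annihilator, which is part of (c) below, is well known, see \cite{air}.

\begin{lemma}\label{lem: ideal}
Let $f\colon P_1\to P_0$ be a minimal projective presentation of $X$.
\begin{itemize}
\item[(a)] The module $X$ is $I$-regular if and only if $IX=0$ and $B\otimes_Af$ is injective.
\item[(b)] If $X$ is $I$-regular, then it is $\tau$-regular. If in addition $\Ext^1_B(X,X)=0$, then $X$ is a $\tau$-rigid $A$-module.
\item[(c)] If $X$ is $\tau$-rigid and $I=\ann X$, then $X$ is $I$-regular.
\end{itemize}
The dual statements hold for $I$-coregular modules and $\tau^-$.
\end{lemma}

\begin{proof}
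(a) Assume $IX=0$, so that $\Tor_1^A(B,X)=I\otimes_AX$. This space is a quotient of the kernel of $B\otimes f$, and the cokernel of $B\otimes f$ is $X$. This proves one direction. Conversely, if $X$ is $I$-regular, then $B\otimes\Omega X\to B\otimes P_0$ is injective and $B\otimes\Omega X$ is projective over $B$. The projective cover $B\otimes P_1\to B\otimes\Omega X$ is therefore an isomorphism.

(b) For any $h\colon P_1\to P_0$ we have
\begin{equation}\label{eq: bound}
\dim\operatorname{Coker}h\ \ge\ \dim\operatorname{Coker}(B\otimes h)\ \ge\ \dim B\otimes P_0-\dim B\otimes P_1.
\end{equation}
By (a), both inequalities are equalities for $h=f$. So $f$ has maximal rank, and Theorem \ref{thm: rank} applies. Moreover, the cokernel of $\Hom_A(f,X)=\Hom_B(B\otimes f,X)$ is $\Ext^1_B(X,X)$. The second claim now follows from \eqref{eq: ar}.

(c) Since $X$ is a faithful $B$-module, we have $DB\in\Fac X$. Hence $\Hom_A(DB,\tau X)=0$. By \eqref{eq: ar}, the map $\Hom_A(f,DB)=D(B\otimes f)$ is surjective.
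\end{proof}

The next lemma is the only place in this section where (R) is used.

\begin{lemma}\label{lem: switch}
Assume that $A$ satisfies {\rm(R)}. Let $T$ be an $I$-regular module which is faithful over $B$ and satisfies $\Ext^1_B(T,T)=0$. Then $T$ is $I$-coregular.
\end{lemma}

\begin{proof}
The module $T$ is $\tau$-rigid by Lemma \ref{lem: ideal}(b), and hence $\tau^-$-rigid. Its annihilator is $I$, so the dual of Lemma \ref{lem: ideal}(c) applies.
\end{proof}

\subsection{The $\tau$-regular modules}

\begin{lemma}\label{lem: finite}
Let $A$ be $\tau$-tilting finite and let $M$ be $\tau$-regular. Then there is a $\tau$-rigid module $T$ such that $M$ is $I$-regular for $I=\ann T$.
\end{lemma}

\begin{proof}
Let $f\colon P_1\to P_0$ be the minimal presentation of $M$. Choose a $\tau$-rigid pair $(T,P)$ with $g$-vector $[P_0]-[P_1]$. There is a projective module $Q$ such that
\[P_0\simeq P_0^T\oplus Q,\qquad P_1\simeq P_1^T\oplus P\oplus Q.\]
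Thus $T$ is the cokernel of a map $P_1\to P_0$, and Theorem \ref{thm: rank} gives $\dim M\le\dim T$.

Let $I=\ann T$ and $B=A/I$. We have $B\otimes P=0$, because $\Hom(P,T)=0$. By Lemma \ref{lem: ideal}(a) and (c),
\[\dim T=\dim B\otimes P_0-\dim B\otimes P_1.\]
So both inequalities in \eqref{eq: bound} are equalities for $h=f$. The first one says that $IM=0$, and the second that $B\otimes f$ is injective.
\end{proof}

\begin{proposition}\label{prop: finite}
A $\tau$-tilting finite algebra which satisfies {\rm(R)} also satisfies {\rm(S2$^+$)}.
\end{proposition}

\begin{proof}
Let $M\ne0$ be $\tau$-regular. Choose $T$ and $I$ as in Lemma \ref{lem: finite}, and put $B=A/I$. This algebra is $\tau$-tilting finite. We prove in three steps that $M$ is $I$-coregular and belongs to $\rc(A)$:
\begin{enumerate}
\item There is a $B$-module $T_1$ which is tilting and cotilting, such that $M\in\Fac T_1$ and $I\otimes_AT_1=0$.
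\item We have $\id_BM\le1$ and $M\in\rc(A)$.
\item We have $\Hom_A(I,M)=0$.
\end{enumerate}

(1) Consider the smallest torsion class in $\module B$ containing $T\oplus M$. It contains $DB$, so it equals $\Fac T_1$ for a tilting $B$-module $T_1$. The functor $I\otimes_A-$ is right exact and vanishes on $T$ and $M$. It therefore vanishes on this torsion class, and $T_1$ is $I$-regular. Lemma \ref{lem: switch} gives $\id_BT_1\le1$, so $T_1$ is also cotilting.

In particular there are exact sequences
\[0\to B\to T'\to T''\to0,\qquad 0\to U''\to U'\to DB\to0\]
with $T',T'',U',U''$ in $\add T_1$. It follows that
\begin{equation}\label{eq: gor}
\id_BB\le2\quad\text{and}\quad\pd_BDB\le2.
\end{equation}

(2) Let $0\to L\to T^0\to M\to0$ be exact, with $T^0\to M$ a right $\add T_1$-approximation. Then $\Ext^1_B(T_1,L)=0$, so $L\in\Fac T_1$. For $X\in\Fac T_1$, the space $\Ext^1_B(L,X)$ lies between $\Ext^1_B(T^0,X)=0$ and $\Ext^2_B(M,X)=0$ in the long exact sequence. Hence $L\in\add T_1$. This gives $\id_BM\le1$. It also gives $M\in\rc(A)$, since $T_1$ is a $\tau$-rigid $A$-module by Lemma \ref{lem: ideal}(b).

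(3) Let $\mathcal F$ be the smallest torsion-free class in $\module B$ containing $T_1\oplus M$. It contains $B$. So $\mathcal F=\Sub T_2$ for a cotilting $B$-module $T_2$, and $\Ext^1_B(\mathcal F,T_2)=0$. We claim that $T_2$ is $I$-regular.

By \eqref{eq: gor}, the modules $X$ with $\Ext^2_B(X,B)=0$ form a class closed under submodules and extensions. This class contains $T_1$ and $M$, and hence $T_2$. So $\Ext^i_B(T_2,B)=0$ for all $i\ge2$. On the other hand, $T_2$ has finite injective dimension, so $p=\pd_BT_2$ is finite by \eqref{eq: gor}. Since $\Ext^p_B(T_2,B)\ne0$, we obtain $p\le1$. Moreover, $T_1\in\mathcal F$ implies $\Ext^1_B(T_1,T_2)=0$. Thus $T_2\in\Fac T_1$, and $I\otimes_AT_2=0$. This proves the claim.

Lemma \ref{lem: switch} now gives $\Hom_A(I,T_2)=0$. As $M\in\Sub T_2$, we get $\Hom_A(I,M)=0$.

By the dual of Lemma \ref{lem: ideal}(b), the module $M$ is $\tau^-$-regular. The hypotheses also hold for $A^{\rm op}$, so every $\tau^-$-regular $A$-module is $\tau$-regular.
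\end{proof}

\section{Triangular matrix algebras}

Throughout this section, $1=e_1+e_2$ is a decomposition into orthogonal idempotents with $e_1Ae_2=0$. We put
\[A_1=e_1Ae_1=A/Ae_2A,\qquad A_2=e_2Ae_2=A/Ae_1A,\qquad N=e_2Ae_1.\]
An $A$-module $M$ has the submodule $M_2=e_2M$, with factor module $M_1=e_1M$. We write $N\otimes X$ for $N\otimes_{A_1}X$ and $\Hom(N,Y)$ for $\Hom_{A_2}(N,Y)$. For an $A_1$-module $X$, the induced module $\widetilde X=Ae_1\otimes_{A_1}X$ has $\widetilde X_1=X$ and $\widetilde X_2=N\otimes X$.

The projective $A$-modules are the modules $\widetilde Q\oplus Q'$, with $Q$ projective over $A_1$ and $Q'$ projective over $A_2$. Injective $A_1$-modules are injective over $A$. The exact functor $M\mapsto M_1$ preserves projective modules, and the exact functor $M\mapsto M_2$ preserves injective modules. Passing to $A^{\rm op}$ exchanges the roles of $e_1$ and $e_2$.

\subsection{The connecting bimodule}

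\begin{lemma}\label{lem: bimodule}
Assume that $A$, $A_1$ and $A_2$ are $1$-Gorenstein. Then $N$ is projective on both sides, and $N\otimes DA_1$ is a projective $A_2$-module.
\end{lemma}

\begin{proof}
Let $0\to Q_1\to Q_0\to DA_1\to0$ be exact, with $Q_0$ projective over $A_1$. The kernel $L$ of $\widetilde Q_0\to DA_1$ has $L_1=Q_1$ and $L_2=N\otimes Q_0$. It is projective, since $DA_1$ is an injective $A$-module. So $N\otimes Q_1\to N\otimes Q_0$ is injective, and its cokernel $N\otimes DA_1$ is projective. In particular,
\[D\Ext^1_{A_1^{\rm op}}(N,A_1)=\Tor_1^{A_1}(N,DA_1)=0.\]
On right modules, multiplication by $e_1$ is exact and preserves injective modules. So $N=(e_2A)e_1$ has injective dimension at most one as a right $A_1$-module. Its projective dimension is then at most one, and the vanishing above shows that it is projective. The same argument for $A^{\rm op}$ shows that $N$ is projective over $A_2$.
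\end{proof}

\begin{lemma}\label{lem: upgrade}
Assume that $A_2$ is $1$-Gorenstein, that $N$ is projective over $A_1$, and that $N\otimes DA_1$ is projective. If $N\otimes X$ has finite projective dimension, then it is projective.
\end{lemma}

\begin{proof}
An injective envelope of $X$ gives an embedding of $N\otimes X$ into a projective $A_2$-module. The cokernel has finite projective dimension, and hence projective dimension at most one.
\end{proof}

\begin{proposition}\label{prop: necessary}
Assume that $A$ satisfies {\rm(R)}. Then the following holds.
\begin{itemize}
\item[(B)] The bimodule $N$ is projective on both sides, $N\otimes X$ is projective for every $\tau$-rigid $A_1$-module $X$, and $\Hom(N,Y)$ is injective for every $\tau^-$-rigid $A_2$-module $Y$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem: R}, the hypotheses of Lemma \ref{lem: bimodule} are satisfied, and hence so are those of Lemma \ref{lem: upgrade}. Let $X$ be a $\tau$-rigid $A_1$-module with minimal presentation $f$. The minimal presentation of $\widetilde X$ is the induced map $\widetilde f$, and
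\[\Hom_A(\widetilde f,\widetilde X\oplus Ae_2)=\Hom_{A_1}(f,X)\]
is surjective. By \eqref{eq: ar}, the $A$-module $\widetilde X\oplus Ae_2$ is $\tau$-rigid. It is therefore $\tau^-$-rigid, and in particular $\Hom_A(\tau^-\widetilde X,Ae_2)=0$.

Let $J^0\to J^1$ be the minimal injective copresentation of $\widetilde X$. The dual of \eqref{eq: ar} shows that $e_2J^0\to e_2J^1$ is surjective. So $N\otimes X=e_2\widetilde X$ has injective dimension at most one over $A_2$. It then has finite projective dimension, and it is projective by Lemma \ref{lem: upgrade}. The assertion about $\Hom(N,Y)$ is dual.
\end{proof}

\subsection{Restricting $\tau$-regular modules}

\begin{lemma}\label{lem: restrict}
Let $M$ be a $\tau$-regular $A$-module. Then $M_1$ is a $\tau$-regular $A_1$-module. If $N\otimes M_1$ is projective, then $M_2$ is a $\tau$-regular $A_2$-module.
\end{lemma}

\begin{proof}
Write the minimal presentation of $M$ as
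\[f\colon\widetilde Q_1\oplus Q_1'\to\widetilde Q_0\oplus Q_0'.\]
Since $\Hom_A(\widetilde Q_1,Q_0')=0$, a map between these modules is the same as a pair of maps
\[u\colon Q_1\to Q_0,\qquad h\colon Q_1'\to(N\otimes Q_0)\oplus Q_0'.\]
The rank of $f$ is the sum of the ranks of $e_1f=u$ and $e_2f$. Each of these two ranks is maximal on a dense open set of maps. As their sum is maximal for $f$, so is each of them. Thus $u$ has maximal rank in $\Hom_{A_1}(Q_1,Q_0)$, and its cokernel $M_1$ is $\tau$-regular.

The module $M_2$ is the cokernel of the map $\overline h\colon Q_1'\to(N\otimes M_1)\oplus Q_0'$ induced by $h$. Since $Q_1'$ is projective, every map between these two modules is obtained by changing $h$ and keeping $u$. So $\overline h$ has maximal rank. If $N\otimes M_1$ is projective, then $\overline h$ is a map between projective modules, and $M_2$ is $\tau$-regular.
\end{proof}

\begin{lemma}\label{lem: additive}
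Assume that $N$ is projective on both sides. Let $M$ be an $A$-module such that $N\otimes M_1$ is projective and $\Hom(N,M_2)$ is injective. Then
\[\eps_A(M)=\eps_{A_1}(M_1)+\eps_{A_2}(M_2).\]
\end{lemma}

\begin{proof}
For a simple $A_1$-module $S$ we have $\Ext^i_A(M,S)=\Ext^i_{A_1}(M_1,S)$ for all $i\ge0$. Now let $S$ be a simple $A_2$-module, and apply $\Hom_A(-,S)$ to the exact sequence
\begin{equation}\label{eq: standard}
0\to N\otimes M_1\to\widetilde M_1\oplus M_2\to M\to0.
\end{equation}
Induction is exact, so $\widetilde M_1$ has a projective resolution in $\add Ae_1$. Hence $\Ext^i_A(\widetilde M_1,S)=0$ for all $i\ge0$. As $N\otimes M_1$ is projective, we obtain
\[\hom(M,S)-\ext^1(M,S)=\hom(M_2,S)-\ext^1(M_2,S)-\hom(N\otimes M_1,S).\]
We multiply by $[M:S]$ and sum over all simple modules. Using once more that $N\otimes M_1$ is projective, we get
\[q(M)=q(M_1)+q(M_2)-\hom_{A_2}(N\otimes M_1,M_2),\]
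where $q(M_i)$ is computed over $A_i$. Dually,
\[q^-(M)=q^-(M_1)+q^-(M_2)-\hom_{A_1}(M_1,\Hom(N,M_2)).\]
The two last terms agree by adjunction, and the claim follows from \eqref{eq: eps}.
\end{proof}

\begin{proposition}\label{prop: glue}
Assume that $A_1$ and $A_2$ satisfy {\rm(S2$^+$)}. Then the conditions {\rm(S2$^+$)}, {\rm(R)} and {\rm(B)} are equivalent for $A$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: R} and Proposition \ref{prop: necessary}, it remains to prove that (B) implies (S2$^+$). Note that $A_1$ and $A_2$ satisfy (R) and are $1$-Gorenstein.

The functor $N\otimes-$ is exact and sends $\tau$-rigid modules to projective modules. So it sends $\rc(A_1)$ to modules of finite projective dimension. Since $DA_1$ is $\tau$-rigid, Lemma \ref{lem: upgrade} applies. Hence $N\otimes X$ is projective for all $X\in\rc(A_1)$. Dually, $\Hom(N,Y)$ is injective for all $Y\in\rc(A_2)$.

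Let $M$ be a $\tau$-regular $A$-module. By Lemma \ref{lem: restrict}, the module $M_1$ is $\tau$-regular. So it lies in $\rc(A_1)$, and $N\otimes M_1$ is projective. By the same lemma, $M_2$ is $\tau$-regular. So it lies in $\rc(A_2)$, and $\Hom(N,M_2)$ is injective. Condition (S2) for $A_1$ and $A_2$ gives $\eps_{A_1}(M_1)=0=\eps_{A_2}(M_2)$. By Lemma \ref{lem: additive} we have $\eps_A(M)=0$, so $M$ is $\tau^-$-regular.

The $\tau$-rigid $A_i$-modules are $\tau$-rigid over $A$, so $\rc(A_i)\subseteq\rc(A)$. Since $M$ is an extension of $M_1$ by $M_2$, it belongs to $\rc(A)$. Finally, the dual argument shows that every $\tau^-$-regular $A$-module is $\tau$-regular.
\end{proof}

\section{Algebras with $\tau$-tilting finite strong components}

\subsection{The main theorem}

\begin{theorem}\label{thm: main}
Let $A$ be an algebra such that each strong component has at least one of the following properties:
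\begin{itemize}
\item[(i)] it is $\tau$-tilting finite;
\item[(ii)] its quiver has no loops, and it satisfies {\rm(S2)}.
\end{itemize}
Then the conditions {\rm(S2)}, {\rm(S3)} and {\rm(R)} are equivalent for $A$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem: R}, it suffices to prove that (R) implies (S2$^+$). We use induction on the number of strong components.

Assume there is only one. In case (i) we apply Proposition \ref{prop: finite}. In case (ii) all simple modules are $\tau$-rigid by \eqref{eq: ar}, so $\rc(A)$ contains all modules, and (S2$^+$) holds.

If there are several strong components, one of them has an idempotent $e_2$ with $(1-e_2)Ae_2=0$. We use the notation of Section 3. The strong components of $A_1$ are the remaining strong components of $A$. Both $A_1$ and $A_2$ satisfy (R) by Lemma \ref{lem: R}, and hence (S2$^+$) by induction. So does $A$, by Proposition \ref{prop: glue}.
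\end{proof}

Case (ii) includes all finite dimensional Jacobian algebras without loops, see \cite{dwz} and \cite[Section 1.5]{bs2}. Note that Proposition \ref{prop: glue} also describes all algebras in the theorem which satisfy the three conditions: they are obtained from their strong components by successive gluing along bimodules with property (B).

\begin{example}
Let $\Lambda$ be the path algebra of the oriented $3$-cycle modulo all paths of length two. It is a Jacobian algebra of finite representation type. Let $R$ be any local selfinjective algebra, and put $A_1=\Lambda\otimes_KR$ and $A_2=R$.

If $(T,P)$ is a $\tau$-rigid pair over $\Lambda$, then $(T\otimes_KR,P\otimes_KR)$ is a $\tau$-rigid pair over $A_1$, by \eqref{eq: ar}. These pairs realize all $g$-vectors, so there are no others. Dually, the $\tau^-$-rigid $A_1$-modules are the modules $T\otimes_KDR\simeq T\otimes_KR$. Hence $A_1$ is $\tau$-tilting finite and satisfies (R).

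For a primitive idempotent $e$ of $\Lambda$, the bimodule $N=(e\Lambda\otimes_KR)^m$ has property (B). The resulting algebra $A$ thus satisfies (S2). For $m\ge3$ it has a wild Kronecker algebra as a factor. For $R=K[x,y]/(x^2,y^2)$ it is neither monomial nor of finite global dimension, and $\eps_A$ does not vanish on all modules, since $\eps_R$ does not.
\end{example}

\subsection{Local strong components}

Assume now that no oriented cycle in the quiver of $A$ passes through two different vertices. The strong components are then the local algebras $eAe$, where $e$ runs through the vertices. Following \cite{gls2}, we call $M$ \emph{locally free} if each $eM$ is free over $eAe$.

\begin{corollary}
For such an algebra, each of the conditions {\rm(S2)}, {\rm(S3)} and {\rm(R)} holds if and only if $A$ is $1$-Gorenstein. In this case, a module is $\tau$-regular if and only if it has finite projective dimension, if and only if it is locally free.
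\end{corollary}

\begin{proof}
By Lemma \ref{lem: R}, each of the conditions implies that $A$ is $1$-Gorenstein. Assume conversely that $A$ is $1$-Gorenstein. We prove (S2$^+$) and the last assertion by induction on the number of vertices.

Over a local algebra, modules of finite injective dimension are injective, and modules of finite projective dimension are free. So if $A$ is local, it is selfinjective. A map of maximal rank between free modules is injective or surjective, and hence splits. Thus the $\tau$-regular modules are the free ones, and dually so are the $\tau^-$-regular modules.

In general, choose a primitive idempotent $e_2$ as in Section 3. The $A_2$-module $e_2A=N\oplus A_2$ has finite injective dimension. So $A_2$ is selfinjective and $N$ is free over $A_2$. In particular, $N$ is a projective $A$-module. The exact sequence
\[0\to N\to Ae_1\to A_1\to0\]
gives $\id_AA_1\le1$, and hence $\id_{A_1}A_1\le1$. Applying $M\mapsto M_1$ to a projective resolution of the injective $A$-module $DA_1$ gives $\pd_{A_1}DA_1\le1$. Thus $A_1$ is $1$-Gorenstein, and $N$ is projective on both sides by Lemma \ref{lem: bimodule}.

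It follows that $N\otimes X$ is free whenever $X$ has finite projective dimension. By induction, this covers all $\tau$-regular $A_1$-modules $X$. The $\tau^-$-rigid $A_2$-modules lie in $\add DA_2$, and $\Hom(N,DA_2)=DN$ is injective. Hence (B) holds, and $A$ satisfies (S2$^+$) by Proposition \ref{prop: glue}.

A $\tau$-regular module $M$ is locally free, by Lemma \ref{lem: restrict} and induction. A locally free module has finite projective dimension, by \eqref{eq: standard} and induction. Finally, a module of finite projective dimension has projective dimension at most one. It is then $\tau$-regular by Lemma \ref{lem: ideal}(b), with $I=0$.
\end{proof}

\begin{remark}\label{rem: open}
By Theorem \ref{thm: main}, an algebra which satisfies (S3) but not (S2) must have a $\tau$-tilting infinite strong component. Moreover, this component can be chosen so that it either has a loop or itself fails (S2). We have not been able to exclude such components. The proof of Proposition \ref{prop: finite} does not extend to them, since the torsion class in step (1) and the torsion-free class in step (3) need not be functorially finite.
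\end{remark}

\end{document}
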